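\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ALC}{\ensuremath{\mathcal{ALC}}}
\newcommand{\ALCu}{\ensuremath{\mathcal{ALC}^u}}
\newcommand{\Amc}{\mathcal{A}}
\newcommand{\Bmc}{\mathcal{B}}
\newcommand{\Cmc}{\mathcal{C}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Jmc}{\mathcal{J}}
\newcommand{\Lmc}{\mathcal{L}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Qmc}{\mathcal{Q}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\Umc}{\mathcal{U}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\Rul}{\mathsf{Rul}_\Sigma}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\near}{\mathsf{near}}
\newcommand{\far}{\mathsf{far}}
\newcommand{\one}{\mathbf{1}}

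\title{Forgetting for Query Answering Is Undecidable\\
in Expressive Description Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We consider forgetting in \ALC{} when the result must follow from the
  original TBox and give the same query answers over all data. We prove
  that the existence of such a uniform interpolant is undecidable, whether
  it is sought in \ALC, in first-order logic, or in any language in between.
  This holds already when one concept name is forgotten and only the
  consistency of data has to be preserved, and there is no computable bound
  on the size of interpolants. The proof is topological: the existence of
  an interpolant can express that a loop in a simplicial complex is
  contractible. For unions of conjunctive queries, we also show that existence
  is decidable when the result is to be written with disjunctive
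  existential rules or with fixpoints.
\end{abstract}

\section{Introduction}

An ontology in a description logic (DL), also called a \emph{TBox}, usually
speaks about many more predicates than any one of its users needs.
\emph{Forgetting} removes the unwanted predicates and keeps what the TBox says
about the remaining signature $\Sigma$. The result is called a \emph{uniform
interpolant}. What exactly has to be kept depends on what the TBox is used for.
For terminological reasoning, it is the concept inclusions over $\Sigma$. One
of the main uses of ontologies, however, is to query data. The result of
forgetting can then take the place of the original TBox only if it returns the
same answers for all queries and all data sets over $\Sigma$. We call such a
result a \emph{uniform query interpolant}.

For concept inclusions, the basic questions about the expressive DL \ALC{} were
answered by Lutz and Wolter \cite{LW11}. They characterized uniform
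interpolants by bisimulations, proved that their existence is
2-\textsc{ExpTime}-complete, and gave tight triple exponential bounds on their
size. Existence is decidable in $\mathcal{EL}$ as well \cite{LSW12}; see
\cite{JKK25} for a recent survey. For queries, forgetting has been developed in
the lightweight DLs DL-Lite and $\mathcal{EL}$ \cite{KWZ10,KWW09}, and there is
a method for \ALC{} that handles a single, fixed data set \cite{KS15}. The
closest work on \ALC{} with arbitrary data concerns the comparison of two
\emph{given} TBoxes. This is undecidable for conjunctive queries
\cite{BLRWZ19}, but decidable for atomic queries and for the consistency of
data \cite{BCLW14}. In the case of concept inclusions, deciding existence has
the same complexity as comparing TBoxes. One might therefore expect that the
existence of query interpolants is decidable at least for simple queries.

We show that it is not, and we identify target languages for which it is. Our
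results concern (i)~the existence of uniform query interpolants of
\ALC-TBoxes, (ii)~their size, and (iii)~their computation. The main result is
on~(i). Existence is undecidable for \emph{every} target language between
\ALC{} and first-order logic, and for every query language that contains the
atomic queries or the consistency check and is contained in the unions of
conjunctive queries (UCQs). It suffices to forget one concept name and to keep
a fixed signature of seven symbols. For~(ii), we show that neither the size nor
the quantifier rank of interpolants has a computable bound. For~(iii), we prove
that one can decide whether there is an interpolant for UCQs that consists of
disjunctive existential rules, or one in \ALC{} with fixpoints, and compute it
if so.

Uniform interpolant existence is known to be undecidable in hybrid logic, by a
reduction from tiling \cite{JKW26}. Our reduction is of a different kind. It
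has to be consistent with the fact that every single candidate \ALC-TBox can be
checked, so that all the difficulty lies in how deep an interpolant has to look
into a model. We show that three reachability conditions span a
three-dimensional cube, and that an interpolant of bounded depth cuts this cube
along a disc that fills a prescribed loop. The idea of reducing from loop
contractibility is taken from distributed computing \cite{GK99,HR97}. We also
use the connection between TBoxes and constraint satisfaction \cite{BCLW14}, a
variant of the technique for hiding concept names from queries in
\cite{LW17,BLRWZ19}, and the combination of high girth and locality known from
the study of first-order definable constraint problems \cite{Ats08}.

The main text gives the constructions and the ideas behind them. Full proofs
are in the appendix.

\section{Getting Started}
\label{sect:prelim}

\emph{\ALC-concepts} are built from concept names and $\top$ using $\neg$,
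$\sqcap$, and $\exists r.C$ with $r$ a role name. The constructors $\bot$,
$\sqcup$, and $\forall r.C$ are the usual abbreviations, and $(\exists r)^j.C$
and $(\forall r)^j.C$ denote $j$-fold nesting. A \emph{TBox} is a finite set of
inclusions $C\sqsubseteq D$. The semantics is the standard one, with
interpretations $\Imc=(\Delta^\Imc,\cdot^\Imc)$; see \cite{LW11}. The logic
\ALCu{} adds the universal role $u$, a logical symbol that denotes
$\Delta^\Imc\times\Delta^\Imc$. An \emph{ontology} is a finite set of
first-order sentences, with equality, over concept and role names. TBoxes are
ontologies via the standard translation. A \emph{signature} $\Sigma$ is a
finite set of concept and role names, $\sig(\Tmc)$ is the signature of $\Tmc$,
and the prefix `$\Sigma$-' means that only symbols from $\Sigma$ are used. A
\emph{$\Sigma$-homomorphism} is a map between interpretations that preserves
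the symbols in $\Sigma$.

Data is given by \emph{ABoxes}, which we identify with finite interpretations.
A \emph{UCQ} $q(\bar x)$ is a disjunction of existentially quantified
conjunctions of atoms $A(x)$ and $r(x,y)$. Empty conjunctions and the empty
disjunction $\bot$ are allowed. A query $A(x)$ is \emph{atomic}. For an
ontology $\Omc$, an ABox $\Amc$, and a tuple $\bar a$ from $\Amc$, we write
$\Omc,\Amc\models q(\bar a)$ if $\Imc\models q(h(\bar a))$ for all models
$\Imc$ of $\Omc$ and all homomorphisms $h:\Amc\to\Imc$. Thus
$\Omc,\Amc\models\bot$ says that $\Amc$ is inconsistent with $\Omc$. A
\emph{query language} is a class of UCQs that contains $\bot$ or all atomic
queries.

\begin{definition}
\label{def:interpolant}
  Let $\Tmc$ be an \ALC-TBox, $\Sigma\subseteq\sig(\Tmc)$, and $\Qmc$ a query
  language. A $\Sigma$-ontology $\Omc$ is a \emph{uniform
  $(\Sigma,\Qmc)$-interpolant} of $\Tmc$ if
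  \begin{enumerate}
  \item $\Tmc\models\Omc$, and
  \item $\Tmc,\Amc\models q(\bar a)$ implies $\Omc,\Amc\models q(\bar a)$, for
    all $\Sigma$-ABoxes $\Amc$, $\Sigma$-queries $q\in\Qmc$, and tuples
    $\bar a$.
  \end{enumerate}
\end{definition}

If Point~2 instead asks that $\Omc$ entail all $\Sigma$-inclusions entailed by
$\Tmc$, and $\Omc$ is an \ALC-TBox, we obtain the notion of \cite{LW11} in the
form given in \cite{JKK25}. We call it the \emph{classical} uniform
interpolant. Neither notion subsumes the other.

\begin{example}
\label{ex:basic}
  In both cases we forget $X$.

  (i) Let $\Tmc_1=\{A_1\sqsubseteq\forall r.X,\ A_2\sqsubseteq\forall r.\neg
  X\}$. Its classical interpolant is $\{A_1\sqcap A_2\sqsubseteq\forall
  r.\bot\}$. The ABox with the facts $A_1(a)$, $A_2(b)$, $r(a,c)$, $r(b,c)$ is
  consistent with this TBox, but not with $\Tmc_1$. Every \ALC-TBox over
  $\Sigma$ that follows from $\Tmc_1$ follows from the classical interpolant,
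  so there is no query interpolant in \ALC. The sentence that forbids the
  pattern of this ABox is one in first-order logic.

  (ii) Let $\Tmc_2=\{\top\sqsubseteq\exists s.Z,\ A\sqsubseteq X,\
  X\sqsubseteq\exists s.(X\sqcap\neg Z)\}$. There is no classical interpolant,
  since no bounded role depth suffices to say that every instance of $A$ starts
  arbitrarily long paths that continue outside $Z$. But
  $\{\top\sqsubseteq\exists s.Z\}$ is an interpolant for UCQs. It provides
  infinite paths, and a UCQ cannot detect the absence of~$Z$.
\end{example}

A \emph{$\Sigma$-rule}, or disjunctive existential rule, is a sentence
$\forall\bar x\,(\beta(\bar x)\to q(\bar x))$ with $\beta$ a possibly empty
conjunction of $\Sigma$-atoms and $q$ a $\Sigma$-UCQ. Let $\Rul(\Tmc)$ be the
set of $\Sigma$-rules entailed by $\Tmc$. Reading $\beta$ as an ABox, we see
that for UCQs, Point~2 of Definition~\ref{def:interpolant} says
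$\Omc\models\Rul(\Tmc)$.

Point~1 guarantees that forgetting adds no false knowledge. Without it, the
forgotten predicates could be kept in coded form, and the problem would be
void.

\begin{proposition}
\label{prop:unsound}
  For every \ALC-TBox $\Tmc$ and $\Sigma\subseteq\sig(\Tmc)$, there is a
  first-order $\Sigma$-sentence that entails exactly the $\Sigma$-rules in
  $\Rul(\Tmc)$.
\end{proposition}

The role that bisimulations play for classical interpolants is played here by
retractions. We call $\Imc$ a \emph{$\Sigma$-retract} of $\Jmc$ if there are
$\Sigma$-homomorphisms $\iota:\Imc\to\Jmc$ and $p:\Jmc\to\Imc$ such that
$p\circ\iota$ is the identity. Every $\Sigma$-rule true in $\Jmc$ is then true
in $\Imc$: send a match of the body to $\Jmc$ by $\iota$, and send a match of
the head back by $p$.

\begin{theorem}
\label{thm:retract}
  Let $\Tmc$ be an \ALC-TBox, $\Sigma\subseteq\sig(\Tmc)$, and $\Omc$ an
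  \ALCu-TBox of any signature. Then $\Omc\models\Rul(\Tmc)$ iff every model of
  $\Omc$ is a $\Sigma$-retract of a model of $\Tmc$. This property is
  decidable.
\end{theorem}

In particular, one can check whether a given \ALC-TBox is an interpolant for
UCQs. Related characterizations, by partial homomorphisms, are given in
\cite{BLRWZ19}. We use Theorem~\ref{thm:retract} only as a tool, and the
undecidability proof does not depend on it.

\section{Characterizing Existence of Interpolants}
\label{sect:charact}

Up to equivalence, a TBox has only finitely many $\Sigma$-consequences of role
depth at most $m$. An interpolant in \ALC{} exists iff these form an
interpolant for some $m$. In the classical case, it is enough to try a double
exponential $m$ \cite{LW11}. We now construct TBoxes for which the search for
$m$ becomes a colouring problem on cubes of growing size.

A finite simplicial complex is \emph{flag} if every set of pairwise adjacent
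vertices spans a simplex. A \emph{loop instance} is a finite flag complex $K$
with vertex set $V$, together with sets $V_1,V_2,V_3\subseteq V$ that induce
three paths in $K$. We require that these paths, joined at their end points,
form a simple cycle $\gamma$. The \emph{colours} are the elements of $V$ and
two further colours $\near$ and $\far$. A pair $(c,c')$ of colours is
\emph{forbidden} if it is $(\far,\near)$ or consists of two distinct,
non-adjacent vertices.

\begin{definition}
\label{def:colouring}
  A \emph{colouring} of an interpretation $\Imc$ assigns a colour $f(d)$ to
  every $d\in\Delta^\Imc$ such that
  \begin{itemize}
  \item[(C1)] if $d\in A^\Imc$, then $f(d)=\far$;
  \item[(C2)] if $d\in(B_1\sqcap B_2\sqcap B_3)^\Imc$, then $f(d)=\near$;
  \item[(C3)] if $d\in B_i^\Imc$ and $f(d)\in V$, then $f(d)\in V_i$, for
    $i=1,2,3$;
  \item[(C4)] if $(d,e)\in r^\Imc$, then $(f(d),f(e))$ is not forbidden.
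  \end{itemize}
\end{definition}

Say that $d$ \emph{reaches} $B_i$ if an $r$-path, possibly empty, leads from
$d$ to an instance of $B_i$. If no instance of $A$ reaches all of
$B_1,B_2,B_3$, there is an obvious colouring: use $\near$ for the elements that
reach all three and $\far$ for the others. A TBox of bounded depth, however,
can only say that no instance of $A$ reaches all three in fewer than $m$ steps.
The interpretations with this property are those that map homomorphically to
the \emph{cube} $\Cmc_m$, defined for $m\geq1$ by
\[
\begin{array}{r@{\;}c@{\;}l@{\qquad}r@{\;}c@{\;}l}
  \Delta^{\Cmc_m}&=&\{0,\dots,m\}^3, &
  r^{\Cmc_m}&=&\{(v,w)\mid v\leq w+\one\},\\[1mm]
  B_i^{\Cmc_m}&=&\{v\mid v_i=0\}, &
  A^{\Cmc_m}&=&\{v\mid v_i=m\text{ for some }i\}.
\end{array}
\]
Here $\one=(1,1,1)$ and $\leq$ is taken coordinatewise. The coordinate $v_i$
records the distance to $B_i$, capped at $m$.

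We turn this into an instance of forgetting. From now until
Theorem~\ref{thm:size}, fix
\[
  \Sigma=\{A,B_1,B_2,B_3,Z,r,s\},
\]
and let $X$ be the concept name to be forgotten. Number the colours
$1,\dots,N$ and put
\[
  H_c=\exists s.(\forall s)^c.Z,\qquad
  P=\neg H_1\sqcap\dots\sqcap\neg H_N,\qquad
  X_i=(\exists s)^i.X .
\]
The TBox $\Tmc_K$ consists of the following inclusions, where $i=1,2,3$:
\begin{align}
  &\top\sqsubseteq\exists s.Z \label{ax:serial}\\
  &P\sqsubseteq\forall r.P,\qquad \neg P\sqsubseteq\forall r.\neg P
    \label{ax:mode}\\
  &H_c\sqcap A\sqsubseteq\bot &&\text{for }c\neq\far \label{ax:c1}\\
  &H_c\sqcap B_1\sqcap B_2\sqcap B_3\sqsubseteq\bot &&\text{for }c\neq\near
    \label{ax:c2}\\
  &H_c\sqcap B_i\sqsubseteq\bot &&\text{for }c\in V\setminus V_i \label{ax:c3}\\
  &H_c\sqcap\exists r.H_{c'}\sqsubseteq\bot &&\text{for }(c,c')\text{ forbidden}
    \label{ax:c4}\\
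  &P\sqcap(B_i\sqcup\exists r.X_i)\sqsubseteq X_i \label{ax:reach}\\
  &P\sqcap A\sqcap X_1\sqcap X_2\sqcap X_3\sqsubseteq\bot . \label{ax:promise}
\end{align}
Each $r$-component of a model thus has one of two reasons for being colourable.
Either it displays a colouring through the concepts $H_c$, or it satisfies $P$
and uses $X$ to certify that no instance of $A$ reaches all $B_i$. As in
Example~\ref{ex:basic}(ii), inclusion~\eqref{ax:serial} makes the concepts
$H_c$ invisible to queries, so that queries only notice colourability. An
interpolant must admit all models of the second kind, because it follows from
$\Tmc_K$. Since it cannot mention $X$, it can express reachability only up to a
bounded distance.

\begin{theorem}
\label{thm:cube}
  For every loop instance $K$ and query language $\Qmc$:
  \begin{enumerate}
  \item if some $\Cmc_m$ has a colouring, then $\Tmc_K$ has a uniform
    $(\Sigma,\mathrm{UCQ})$-interpolant that is an \ALC-TBox;
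  \item if $\Tmc_K$ has a uniform $(\Sigma,\Qmc)$-interpolant of quantifier
    rank at most $n$, then $\Cmc_m$ has a colouring for $m=2\cdot7^n+1$.
  \end{enumerate}
\end{theorem}

So for the TBoxes $\Tmc_K$, the existence of an interpolant depends neither on
the query language nor on the choice of a target language between \ALC{} and
first-order logic.

\section{Topological Constructions / Undecidability}
\label{sect:undec}

It remains to understand when a cube can be coloured.

\begin{theorem}
\label{thm:loop}
  Let $K$ be a loop instance with cycle $\gamma$. Some $\Cmc_m$ has a colouring
  iff $\gamma$ is contractible in $K$.
\end{theorem}

The origin of the cube has colour $\near$ and the three opposite faces have
colour $\far$. By~(C4), the two regions are separated by a layer of points
coloured by vertices of $K$. Following each ray from the origin until it leaves
the downward closure of the $\near$ points, we find a disc inside this layer.
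By~(C4), the colours map the disc to $K$. Its boundary runs along the three
faces $v_i=0$, so by~(C3) it is mapped around $\gamma$.

Conversely, a contraction of $\gamma$ can be drawn on a thin triangular slab
$\ell\leq v_1+v_2+v_3\leq\ell+2$. The role $r$ has edges that jump across the
whole cube, but such jumps increase the sum of the coordinates. Within the
slab, $r$ therefore relates only points that are close to each other.

Contractibility of $\gamma$ is undecidable because the word problem for
finitely presented groups is \cite{Nov55,Boo59}. Together with
Theorems~\ref{thm:cube} and~\ref{thm:loop}, we obtain our main result.

\begin{theorem}
\label{thm:main}
  Let $\Lmc$ be any class of ontologies that contains all \ALC-TBoxes, and let
  $\Qmc$ be any query language. It is undecidable whether a given \ALC-TBox
  $\Tmc$ has a uniform $(\Sigma,\Qmc)$-interpolant in $\Lmc$. This holds for
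  the fixed signature $\Sigma$ above and TBoxes with
  $\sig(\Tmc)=\Sigma\cup\{X\}$, where $X$ is a concept name.
\end{theorem}

The theorem covers, for example, the target languages \ALC, $\mathcal{ALCI}$,
$\mathcal{SHIQ}$, the guarded fragment, and full first-order logic. Nominals
would not help: $\Tmc$ contains no individual names, so those in an interpolant
can be replaced by universally quantified variables. When $\Lmc$ is \ALC{} and
$\Qmc$ is the class of all UCQs, the problem is complete for the recursively
enumerable sets, since candidates can be checked by Theorem~\ref{thm:retract}.

\section{Computing Interpolants / Interpolant Size}
\label{sect:compute}

Classical interpolants can always be chosen of triple exponential size. Point~2
of Theorem~\ref{thm:cube} rules out any such bound for query interpolants, even
if all of first-order logic may be used to shorten them.

\begin{theorem}
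\label{thm:size}
  For every computable function $g$, there is an \ALC-TBox $\Tmc$ with
  $\sig(\Tmc)=\Sigma\cup\{X\}$ that has a uniform
  $(\Sigma,\mathrm{UCQ})$-interpolant in \ALC, but such that for every query
  language $\Qmc$, all uniform $(\Sigma,\Qmc)$-interpolants of $\Tmc$ have
  quantifier rank greater than $g(|\Tmc|)$.
\end{theorem}

Here $|\Tmc|$ is the length of $\Tmc$. We now return to arbitrary signatures
and ask for target languages in which interpolants can be computed. The TBoxes
$\Tmc_K$ exploit that an interpolant may say more than queries can see, and
that it is not known in advance how much more it has to say. A finite set of
$\Sigma$-rules has no such freedom. It is an interpolant for UCQs iff it is
equivalent to $\Rul(\Tmc)$. This suffices to regain decidability.

\begin{theorem}
\label{thm:rules}
  Given an \ALC-TBox $\Tmc$ and $\Sigma\subseteq\sig(\Tmc)$, it is decidable
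  whether some finite set of $\Sigma$-rules is a uniform
  $(\Sigma,\mathrm{UCQ})$-interpolant of $\Tmc$. If there is such a set, one
  can be computed.
\end{theorem}

We first show that if any finite set of rules works, then so does a set that
describes finitely many rounds of an arc consistency procedure. This leaves two
tests. Arc consistency must be complete, which is decided by
Theorem~\ref{thm:retract}. A bounded number of rounds must suffice, which
reduces to the boundedness problem solved in \cite{BOW14}.

Another option is to admit fixpoints, as Lutz and Wolter propose for classical
interpolants. Let $\mu\ALC$ be \ALC{} with the fixpoint operators of the modal
$\mu$-calculus, and read Definition~\ref{def:interpolant} verbatim for
$\mu\ALC$-TBoxes. A query interpolant still need not exist, as
Example~\ref{ex:basic}(i) shows. But there is now a strongest candidate, and we
can test it.

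\begin{theorem}
\label{thm:fix}
  Given an \ALC-TBox $\Tmc$ and $\Sigma\subseteq\sig(\Tmc)$, it is decidable
  whether $\Tmc$ has a uniform $(\Sigma,\mathrm{UCQ})$-interpolant that is a
  $\mu\ALC$-TBox. If there is one, one can be computed.
\end{theorem}

\section{Conclusions}

The decidability of forgetting in \ALC{} does not carry over from concept
inclusions to query answering. No first-order extension of \ALC{} used as the
target language repairs this, and neither does a restriction to atomic queries.
Disjunctive existential rules and fixpoints do give a decidable problem, which
makes them natural output formats for tools that forget with data in mind.

Several questions remain. We have not determined the complexity of the problems
in Theorems~\ref{thm:rules} and~\ref{thm:fix}. The TBoxes $\Tmc_K$ use
disjunction, and the reduction says nothing about Horn TBoxes as input.
Finally, one may drop Point~1 of Definition~\ref{def:interpolant} and only ask
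for the same query answers. By Proposition~\ref{prop:unsound}, the problem is
then trivial for first-order targets. We do not know whether it is decidable
for targets in \ALC.

\appendix

\section{Proofs for Section~\ref{sect:prelim}}
\label{app:prelim}

Fix $\Tmc$ and $\Sigma\subseteq\sig(\Tmc)$. We assume that $\Tmc$ is
satisfiable, since otherwise all claims here and in
Theorems~\ref{thm:rules} and~\ref{thm:fix} are trivial. As in \cite{LW11}, let
$\mathsf{cl}(\Tmc)$ be the closure of the concepts in $\Tmc$ under subconcepts
and single negation. The \emph{type} $\tp^\Jmc(d)$ is the set of concepts from
$\mathsf{cl}(\Tmc)$ true at $d$, and $\TP$ is the computable set of types
realized in models of $\Tmc$. We write $t\leadsto_r t'$ if $C\in t'$ implies
$\exists r.C\in t$ for all $\exists r.C\in\mathsf{cl}(\Tmc)$.

A \emph{list assignment} on $\Imc$ is a map $L:\Delta^\Imc\to2^\TP$. Define
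$\Phi(L)$ by letting $t\in\Phi(L)(d)$ iff
\begin{itemize}
\item[(G1)] every concept name in $t\cap\Sigma$ is true at $d$, and
\item[(G2)] for every $\exists r.C\in t$, there are $e\in\Delta^\Imc$ and
  $t'\in L(e)$ with $C\in t'$ and $t\leadsto_r t'$, and with $(d,e)\in r^\Imc$
  in case $r\in\Sigma$.
\end{itemize}
Let $G_0$ be constantly $\TP$, let $G_{n+1}=\Phi(G_n)$, and let $G$ be the
greatest fixpoint of $\Phi$. We add a superscript $\Imc$ when needed. The
statement `$t\in G_n(x)$' is expressed by a $\Sigma$-UCQ. An
\emph{$L$-typing} of $\Imc$ is a map $c$ with $c(d)\in L(d)$ for all $d$ such
that
\begin{itemize}
\item[(T1)] every concept name from $\Sigma$ that is true at $d$ belongs to
  $c(d)$, and
\item[(T2)] $c(d)\leadsto_r c(e)$ for all $r\in\Sigma$ and $(d,e)\in r^\Imc$.
\end{itemize}
For a $\Sigma$-ABox $\Amc$ and $n\geq0$, let $\rho_{\Amc,n}$ state that for
every homomorphism $h$ from $\Amc$ to the interpretation at hand, $\Amc$ has a
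$(G_n\circ h)$-typing. This is a $\Sigma$-rule with body $\Amc$. Its head is
the disjunction, over all $c:\Delta^\Amc\to\TP$ that satisfy (T1) and (T2), of
$\bigwedge_a c(a)\in G_n(x_a)$.

\begin{lemma}
\label{lem:typing}
  \mbox{}
  \begin{enumerate}
  \item $\Imc$ has a $G$-typing iff it is a $\Sigma$-retract of a model of
    $\Tmc$.
  \item If $\Imc$ is $\omega$-saturated, for example finite, then
    $G=\bigcap_nG_n$. If it also satisfies all $\rho_{\Amc,n}$, then it has a
    $G$-typing.
  \item The rules $\rho_{\Amc,n}$ belong to $\Rul(\Tmc)$ and together entail
    $\Rul(\Tmc)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  1. Let $c$ be a $G$-typing. Define $\Jmc$ on $\{(d,t)\mid t\in G(d)\}$. Make
  a concept name true at $(d,t)$ iff it is in $t$. Put an $r$-edge from $(d,t)$
  to $(e,t')$ iff $t\leadsto_r t'$ and, in case $r\in\Sigma$, also
  $(d,e)\in r^\Imc$. By~(G2) and induction on concepts, $(d,t)$ has type $t$.
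  Hence $\Jmc\models\Tmc$. The projection to $\Imc$ is a $\Sigma$-homomorphism
  by~(G1), and $d\mapsto(d,c(d))$ is one by (T1) and~(T2).

  Conversely, let $\iota$ and $p$ show that $\Imc$ is a $\Sigma$-retract of a
  model $\Jmc$ of $\Tmc$. Then $L(d)=\{\tp^\Jmc(e)\mid p(e)=d\}$ satisfies
  $L\subseteq\Phi(L)$. So $L\subseteq G$, and $\tp^\Jmc\circ\iota$ is a
  $G$-typing.

  2. Clearly $G\subseteq\bigcap_nG_n$. Let $t\in\bigcap_nG_n(d)$ and
  $\exists r.C\in t$. Since $\TP$ is finite and the $G_n$ decrease, a single
  $t'$ witnesses~(G2) for all $n$. By saturation, so does a single $e$. Hence
  $\bigcap_nG_n$ is contained in its image under $\Phi$, and thus in $G$. If
  $\Imc$ satisfies all $\rho_{\Amc,n}$, then every finite part of $\Imc$ has a
  $G_n^\Imc$-typing for every $n$. By compactness of $\TP^{\Delta^\Imc}$, there
  is a $(\bigcap_nG_n)$-typing of $\Imc$.

  3. In a model $\Jmc$ of $\Tmc$, the map $\tp^\Jmc$ is a $G$-typing, so all
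  $\rho_{\Amc,n}$ hold. Any model of all $\rho_{\Amc,n}$ has an
  $\omega$-saturated elementary extension, which satisfies $\Rul(\Tmc)$ by
  Points~2 and~1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unsound}]
  Call two elements \emph{twins} if they satisfy the same concept names from
  $\Sigma$ and have the same $r$-successors and $r$-predecessors for all
  $r\in\Sigma$. Assign distinct positive integers to the non-empty subsets of
  $\TP$. Let $\varphi$ say that the size of the twin class of each element $d$
  is the number of some set $L(d)$, that $L\subseteq\Phi(L)$, and that every
  choice of $c(d)\in L(d)$ satisfies (T1) and (T2). This is a first-order
  $\Sigma$-sentence. Its models have $G$-typings and so satisfy $\Rul(\Tmc)$.

  Conversely, let a $\Sigma$-rule fail in a model $\Jmc$ of $\Tmc$. Between two
  twin classes, either all $r$-edges are present or none is. So in the
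  $\Sigma$-reduct of $\Jmc$ we can resize each twin class to the number of the
  set of types realized in it. The result satisfies $\varphi$. It satisfies the
  same equality-free $\Sigma$-sentences as $\Jmc$, so the rule fails in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
  The `if' direction holds because rules are preserved by retracts. We give a
  decidable condition $(*)$ that follows from $\Omc\models\Rul(\Tmc)$ and
  implies that all models of $\Omc$ have $G$-typings. By
  Lemma~\ref{lem:typing}, this proves the theorem.

  \smallskip\noindent\emph{Profiles.}
  For $W\subseteq\TP$, define $\Phi^W$ like $\Phi$, except that for
  $r\notin\Sigma$, Condition~(G2) asks for some $t'\in W$ with $C\in t'$ and
  $t\leadsto_r t'$. Let $G^W$ be its greatest fixpoint. The set $G^W(d)$
  depends only on the part of $\Imc$ reachable from $d$. Moreover,
  \begin{equation}
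  \label{eq:GW}
    G(d)=\bigcup\Bigl\{G^W(d)\Bigm| W\subseteq\bigcup\nolimits_e G^W(e)\Bigr\}.
  \end{equation}
  Indeed, for each $W$ as on the right we have $G^W\subseteq\Phi(G^W)$, and so
  $G^W\subseteq G$. For $W=\bigcup_eG(e)$ we have $G=\Phi^W(G)$, and so
  $G\subseteq G^W$ and $W\subseteq\bigcup_eG^W(e)$.

  The \emph{profile} of $d$ records which subconcepts of $\Omc$ and which
  concept names from $\Sigma$ hold at $d$. It also records the sets
  \[
    N^W_r(d)=\bigcup\{G^W(e)\mid(d,e)\in r^\Imc\}
    \qquad(r\in\Sigma,\ W\subseteq\TP).
  \]
  There are finitely many profiles. Since $G^W=\Phi^W(G^W)$, the profile $\pi$
  of $d$ determines $G^W(d)$, which we denote by $G^W(\pi)$. By~\eqref{eq:GW},
  $\pi$ and the set $\Pi$ of all profiles realized in $\Imc$ determine $G(d)$,
  which we denote by $G_\Pi(\pi)$.

  Call $\Pi$ \emph{realizable} if it is the set of profiles realized in some
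  model of $\Omc$. The statements `$t\in G^W(x)$' are definable in the modal
  $\mu$-calculus. Fix the truth values of the subconcepts $\exists u.C$ of
  $\Omc$. Realizability then says that one $\mu$-formula can be made true
  everywhere while each of finitely many others is true somewhere. The
  $\mu$-calculus is decidable and has the finite model property
  \cite{Koz88,SE89}, it can express truth at all reachable points, and it is
  invariant under disjoint unions. Hence realizability is decidable, and every
  realizable $\Pi$ is realized by a finite model of $\Omc$.

  \smallskip\noindent\emph{The condition.}
  For realizable $\Pi$, let $\Imc_\Pi$ have domain $\Pi$, with the concept
  names from $\Sigma$ interpreted as recorded in the profiles. For
  $r\in\Sigma$, put an $r$-edge from $\pi$ to $\pi'$ iff
  \begin{itemize}
  \item for every subconcept $\exists r.C$ of $\Omc$, if $C$ holds in $\pi'$
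    then $\exists r.C$ holds in $\pi$, and
  \item $G^W(\pi')\subseteq N^W_r(\pi)$ for all $W$.
  \end{itemize}
  Condition $(*)$ is that $\Imc_\Pi$ has a $G_\Pi$-typing for every realizable
  $\Pi$. It is decidable. For a model $\Imc$ of $\Omc$ with profile set $\Pi$,
  taking profiles is a $\Sigma$-homomorphism to $\Imc_\Pi$ that preserves the
  lists. So $(*)$ yields a $G$-typing of $\Imc$.

  Now let $\Omc\models\Rul(\Tmc)$, and let $\Imc$ be a finite model of $\Omc$
  with profile set $\Pi$. Pick an element $d_\pi$ of each profile $\pi$, and
  let $M=|\TP|^{|\Pi|}+1$. Extend $\Imc$ to $\Imc'$ by new elements $(\pi,k)$
  for $\pi\in\Pi$ and $1\leq k\leq M$. The element $(\pi,k)$ has the same
  concept names and successors as $d_\pi$. In addition, it has an $r$-edge to
  $(\pi',j)$ whenever $j<k$ and $(\pi,\pi')\in r^{\Imc_\Pi}$.

  By induction on concepts and the first condition on edges, old elements
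  satisfy the same subconcepts of $\Omc$ as before, and $(\pi,k)$ satisfies the
  same ones as $d_\pi$. Thus $\Imc'\models\Omc$. Old elements have no new
  successors, so they keep their profiles. By induction on $k$ and the second
  condition on edges, $(\pi,k)$ has profile $\pi$. Hence $\Imc'$ has profile
  set $\Pi$, and $G^{\Imc'}(\pi,k)=G_\Pi(\pi)$.

  As $\Imc'$ is finite and satisfies $\Rul(\Tmc)$, it has a $G$-typing $c$. By
  the choice of $M$, there are $j<k$ with $c(\pi,j)=c(\pi,k)$ for all $\pi$.
  Every edge $(\pi,\pi')$ of $\Imc_\Pi$ gives an edge from $(\pi,k)$ to
  $(\pi',j)$. So $\pi\mapsto c(\pi,k)$ is a $G_\Pi$-typing of $\Imc_\Pi$.
\end{proof}

\section{Proofs for Section~\ref{sect:charact}}
\label{app:charact}

Associate with an interpretation the undirected multigraph that has one edge
for each role fact. Its \emph{girth} is the length of a shortest cycle, where
loops have length~1 and parallel edges form cycles of length~2. It is a
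\emph{forest} if there are no cycles. Distances and balls refer to this graph.
We use two known results.

\begin{lemma}[Sparse incomparability \cite{FV98}]
\label{lem:sparse}
  Let $\Amc$ and $\Bmc$ be finite interpretations over the same signature and
  $k\geq1$. There is a finite $\Amc'$ of girth greater than $k$ that maps
  homomorphically to $\Amc$, and that maps homomorphically to $\Bmc$ only if
  $\Amc$ does.
\end{lemma}

A \emph{basic local sentence of radius $k$} says that there are $\ell$ elements
at pairwise distance greater than $2k$ such that the ball of radius $k$ around
each of them satisfies a given formula $\psi(x)$ at its centre.

\begin{lemma}[Gaifman \cite{Gai82}]
\label{lem:gaifman}
  Two interpretations that satisfy the same basic local sentences of radius at
  most $7^n$ satisfy the same sentences of quantifier rank at most $n$.
\end{lemma}

The \emph{full ladder} has the elements $(j,b)$ with $j\geq1$ and
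$b\in\{0,1\}$, and $j$ is called the \emph{level}. There is an $s$-edge from
each element of level $j$ to each element of level $j+1$, and $Z$ holds exactly
at the elements $(j,1)$. All other symbols are empty. For $c\geq1$, the
\emph{$c$-ladder} is the full ladder without $(c+1,0)$. To \emph{attach} a
ladder to $d$, add a fresh copy of it and $s$-edges from $d$ to both elements
of level~1. Let $\Imc^+$ result from $\Imc$ by attaching a full ladder to every
element. For a map $f$ from $\Delta^\Imc$ to colours, let $\Imc^f$ result from
$\Imc^+$ by also attaching an $f(d)$-ladder to every $d\in\Delta^\Imc$.

\begin{lemma}
\label{lem:ladder}
  \mbox{}
  \begin{enumerate}
  \item $\Imc^+$ and $\Imc^f$ satisfy~\eqref{ax:serial}. If $\Imc$ does too,
    it is a $\Sigma$-retract of both.
  \item Every element of $\Imc^+$ satisfies $P$.
  \item In $\Imc^f$, an element $d\in\Delta^\Imc$ satisfies $H_c$ iff $c=f(d)$.
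  \end{enumerate}
\end{lemma}

\begin{proof}
  Every level of every ladder contains an instance of $Z$, which
  gives~\eqref{ax:serial}. If $\Imc$ satisfies~\eqref{ax:serial}, choose for
  each $d$ an $s$-successor $\sigma(d)\in Z^\Imc$. Fixing $\Imc$ and mapping
  level $j$ of the ladders of $d$ to $\sigma^j(d)$ is a retraction.

  Elements of $\Imc$ and of full ladders have $s$-paths of every positive
  length that end outside $Z$. So they satisfy no $(\forall s)^c.Z$, which
  gives Point~2. An element of level~1 in a $c'$-ladder satisfies
  $(\forall s)^c.Z$ iff $c=c'$, which gives Point~3.
\end{proof}

Point~1 also justifies Example~\ref{ex:basic}(ii): for a model $\Imc$
of~\eqref{ax:serial}, make $X$ true everywhere in $\Imc^+$.

\begin{lemma}
\label{lem:modelscol}
  Every model of $\Tmc_K$ has a colouring.
\end{lemma}

\begin{proof}
  By~\eqref{ax:mode}, there are no $r$-edges between $P$ and $\neg P$. Give
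  each element outside $P$ a colour $c$ such that it satisfies $H_c$.
  Inclusions \eqref{ax:c1}--\eqref{ax:c4} yield (C1)--(C4) on this part. Colour
  an element of $P$ with $\near$ if it satisfies $X_1\sqcap X_2\sqcap X_3$, and
  with $\far$ otherwise. Then (C1) follows from~\eqref{ax:promise}, (C2) and
  (C4) follow from~\eqref{ax:reach}, and (C3) is vacuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
  1. Suppose that $\Cmc_m$ has a colouring. Let
  $R_i=B_i\sqcup\exists r.B_i\sqcup\dots\sqcup(\exists r)^{m-1}.B_i$, and let
  $\Omc_m$ consist of \eqref{ax:serial}--\eqref{ax:c4} and
  \[
    P\sqcap A\sqcap R_1\sqcap R_2\sqcap R_3\sqsubseteq\bot .
  \]
  By \eqref{ax:mode} and~\eqref{ax:reach}, $\Tmc_K\models P\sqcap
  R_i\sqsubseteq X_i$. Hence $\Tmc_K\models\Omc_m$. It remains to show that
  every model $\Imc$ of $\Omc_m$ is a $\Sigma$-retract of a model of $\Tmc_K$.

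  Colour the elements outside $P$ as in Lemma~\ref{lem:modelscol}. For
  $d\in P^\Imc$, let $\delta_i(d)$ be the minimum of $m$ and the length of a
  shortest $r$-path from $d$ to an instance of $B_i$. The map
  $\delta=(\delta_1,\delta_2,\delta_3)$ from $P^\Imc$ to $\Cmc_m$ preserves $r$
  and the $B_i$ by definition. It preserves $A$ by the last inclusion of
  $\Omc_m$. Composing $\delta$ with the colouring of $\Cmc_m$ therefore colours
  $P^\Imc$. Together, we obtain a colouring $f$ of $\Imc$.

  Consider $\Imc^f$ with $X$ empty. By Lemma~\ref{lem:ladder}, it
  satisfies~\eqref{ax:serial} and has $\Imc$ as a $\Sigma$-retract. Each
  $d\in\Delta^\Imc$ satisfies $H_{f(d)}$ and no other $H_c$, and thus $\neg P$.
  So \eqref{ax:mode}--\eqref{ax:promise} hold at $d$. They also hold at ladder
  elements, which have no $r$-successors and satisfy neither $A$ nor any $B_i$.
  Hence $\Imc^f\models\Tmc_K$.

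  \smallskip
  2. Let $\Omc$ be a uniform $(\Sigma,\Qmc)$-interpolant of quantifier rank at
  most $n$. Put $k=7^n$ and $m=2k+1$. Colourings amount to homomorphisms to a
  finite interpretation over $\{A,B_1,B_2,B_3,r\}$. Its elements are the pairs
  of a colour and a set of concept names that comply with (C1)--(C3), and its
  edges are given by~(C4). By Lemma~\ref{lem:sparse}, there is an ABox $\Amc$
  over this signature, of girth greater than $2k+1$, that maps to $\Cmc_m$ and
  has a colouring only if $\Cmc_m$ does. We show that $\Amc$ has a colouring.

  Let $\Jmc$ be the disjoint union of infinitely many copies of each ball of
  radius $k$ in $\Amc$. These balls are trees of diameter at most $2k$, so all
  $r$-paths in $\Jmc$ have length at most $2k$. No instance of $A$ in $\Jmc$
  reaches all $B_i$. Otherwise, its image under a homomorphism from $\Jmc$ to
  $\Cmc_m$ would be an instance of $A$ with all coordinates at most $2k<m$.

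  Expand $\Jmc^+$ by making $X$ true on level $i\in\{1,2,3\}$ of the ladder of
  $d$ iff $d$ reaches $B_i$, and nowhere else. As $\Jmc$ has no $s$-edges, an
  element of $\Jmc$ satisfies $X_i$ iff it reaches $B_i$. All elements satisfy
  $P$ by Lemma~\ref{lem:ladder}. So the expansion is a model of $\Tmc_K$. Since
  $\Tmc_K\models\Omc$ and $\Omc$ does not mention $X$, we get
  $\Jmc^+\models\Omc$.

  Let $\Imc$ be the disjoint union of $\Amc$ and $\Jmc$. Then $\Imc$ and $\Jmc$
  satisfy the same basic local sentences of radius at most $k$. Indeed,
  witnesses in $\Jmc$ are witnesses in $\Imc$. If some witness in $\Imc$ lies
  in $\Amc$, the centres of the copies of its ball are infinitely many
  witnesses in distinct components of $\Jmc$. By Lemma~\ref{lem:gaifman},
  $\Imc$ and $\Jmc$ agree on sentences of rank at most $n$. So do $\Imc^+$ and
  $\Jmc^+$: in the Ehrenfeucht--Fra\"iss\'e game, answer a move in the ladder
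  of $d$ by the same position in the ladder of the answer to $d$. Hence
  $\Imc^+\models\Omc$.

  The model $\Imc^+$ contains $\Amc$, and no element $a$ of $\Amc$ is in $Z$.
  Thus $\Omc,\Amc\not\models\bot$ and $\Omc,\Amc\not\models Z(a)$. One of these
  two queries belongs to $\Qmc$, so it is not entailed by $\Tmc_K$ and $\Amc$
  either. Hence $\Amc$ maps homomorphically to a model of $\Tmc_K$. By
  Lemma~\ref{lem:modelscol}, $\Amc$ has a colouring.
\end{proof}

\section{Proofs for Section~\ref{sect:undec}}

Let $\Theta=\{x\in\mathbb{R}_{\geq0}^3\mid x_1+x_2+x_3=1\}$ be the standard
triangle. Its \emph{side $i$} is given by $x_i=0$. We write $\|\cdot\|$ for the
maximum norm and $|v|$ for $v_1+v_2+v_3$, and we identify $K$ with its
geometric realization.

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
  ``if''. Since $\gamma$ is contractible, there is a continuous $F:\Theta\to K$
  that maps side $i$ to the path induced by $V_i$. For $x\in\Theta$, choose a
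  vertex $\kappa(x)$ whose barycentric coordinate in $F(x)$ is at least
  $1/|V|$. On side $i$, we have $\kappa(x)\in V_i$. By uniform continuity,
  there is an $\varepsilon>0$ such that, whenever $\|x-y\|<\varepsilon$, all
  barycentric coordinates of $F(x)$ and $F(y)$ differ by less than $1/|V|$. In
  that case, both $\kappa(x)$ and $\kappa(y)$ have a positive coordinate in
  $F(x)$. So they are equal or adjacent.

  Choose an integer $\ell>6/\varepsilon$, let $m=\ell+3$, and define on
  $\Cmc_m$
  \[
    f(v)=\begin{cases}
      \near & \text{if }|v|<\ell,\\
      \kappa(v/|v|) & \text{if }\ell\leq|v|\leq\ell+2,\\
      \far & \text{if }|v|>\ell+2.
    \end{cases}
  \]
  Conditions (C1)--(C3) are immediate. For~(C4), let $v\leq w+\one$. If
  $f(w)=\near$, then $|v|\leq|w|+3\leq\ell+2$, so $f(v)\neq\far$. Now suppose
  that $f(v),f(w)\in V$. The three differences $v_i-w_i$ are at most $1$ and
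  their sum is at least $-2$. So each is at least $-4$, and
  \[
    \Bigl|\frac{v_i}{|v|}-\frac{w_i}{|w|}\Bigr|
    \leq\frac{|v_i-w_i|}{|v|}
      +\frac{w_i}{|w|}\cdot\frac{\bigl||w|-|v|\bigr|}{|v|}
    \leq\frac4\ell+\frac2\ell<\varepsilon .
  \]
  Hence $f(v)$ and $f(w)$ are equal or adjacent.

  \smallskip
  ``only if''. Let $f$ be a colouring of $\Cmc_m$. Let $D$ be the set of all
  $w\in\mathbb{N}^3$ with $w\leq w'$ for some $w'$ of colour $\near$. It is
  downward closed and contains the origin by~(C2). We note:
  \begin{itemize}
  \item[$(\dagger)$] if $v$ is a point of $\Cmc_m$ with $v\leq w+\one$ for some
    $w\in D$, then $f(v)\neq\far$.
  \end{itemize}
  This holds by~(C4), since $v$ has an $r$-edge to a point of colour $\near$.
  It follows that all coordinates of points in $D$ are at most $m-2$. For if
  $w_i\geq m-1$, then the point with $i$-th coordinate $m$ and all other
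  coordinates $0$ contradicts (C1) and $(\dagger)$.

  Let $E=\{0,\dots,m\}^3\setminus D$. For $x\in\Theta$ and $\lambda\geq0$, we
  have $\lfloor\lambda x\rfloor\notin D$ iff $\lambda x\geq w$ for some
  $w\in E$, where rounding is coordinatewise. So there is a least $\lambda$
  with $\lfloor\lambda x\rfloor\notin D$. It is positive, and we denote it by
  $\lambda(x)$. It satisfies
  \[
    \frac1{\lambda(x)}=\max_{w\in E}\ \min_{i:\,w_i>0}\ \frac{x_i}{w_i}.
  \]
  The right-hand side is continuous and positive on $\Theta$. Therefore
  $z(x)=\lambda(x)\,x$ is continuous. Put $v(x)=\lfloor z(x)\rfloor$.

  For $\lambda$ slightly smaller than $\lambda(x)$, the point
  $w=\lfloor\lambda x\rfloor$ is in $D$ and $v(x)\leq w+\one$. So $v(x)$ lies
  in $\Cmc_m$, and its colour is not $\far$ by $(\dagger)$. Its colour is not
  $\near$ because $v(x)\notin D$. Thus $f(v(x))\in V$. If $x$ is on side $i$,
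  then the $i$-th coordinate of $v(x)$ is $0$, and $f(v(x))\in V_i$ by~(C3).

  Triangulate $\Theta$ so finely that $\|z(x)-z(y)\|<1$ for adjacent vertices
  $x,y$. Then $v(x)\leq v(y)+\one$, so $f(v(x))$ and $f(v(y))$ are equal or
  adjacent by~(C4). Since $K$ is flag, $x\mapsto f(v(x))$ extends to a
  simplicial map from $\Theta$ to $K$. It sends side $i$ into the path induced
  by $V_i$. In particular, it sends the corner shared by sides $i$ and $j$ to
  the common end point of the $i$-th and the $j$-th path. As paths are
  contractible, the image of the boundary of $\Theta$ is homotopic to $\gamma$.
  Hence $\gamma$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Given a finite group presentation and a non-empty word $w$, take the
  presentation complex and glue one boundary circle of an annulus to it along
  $w$. The other boundary circle $\gamma$ is a simple cycle, and it is
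  contractible iff $w$ represents the identity. Triangulate the resulting
  space, cut $\gamma$ into three paths, and subdivide barycentrically. The
  subdivision is a flag complex in which the three paths are induced
  subcomplexes. We have thus computed a loop instance $K$.

  If $w$ represents the identity, Theorems~\ref{thm:loop} and~\ref{thm:cube}
  give an \ALC-TBox that is a uniform $(\Sigma,\mathrm{UCQ})$-interpolant of
  $\Tmc_K$. It is in particular a uniform $(\Sigma,\Qmc)$-interpolant in
  $\Lmc$. Otherwise, the same theorems show that no first-order ontology is a
  uniform $(\Sigma,\Qmc)$-interpolant of $\Tmc_K$. This reduces the word
  problem, which is complete for the recursively enumerable sets, to our
  problem.
\end{proof}

\section{Proofs for Section~\ref{sect:compute}}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
  Suppose that the claim fails for $g$. For a loop instance $K$, let
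  $n=g(|\Tmc_K|)$ and $m=2\cdot7^n+1$. If $\gamma$ is contractible, then
  $\Tmc_K$ has an interpolant for UCQs in \ALC. By assumption, it then has an
  interpolant of rank at most $n$ for some query language, and $\Cmc_m$ has a
  colouring by Theorem~\ref{thm:cube}. If $\gamma$ is not contractible, then
  $\Cmc_m$ has no colouring. So we could decide contractibility by inspecting
  one finite cube, a contradiction.
\end{proof}

For Theorem~\ref{thm:rules}, we continue with the notation of
Appendix~\ref{app:prelim}. The stages of arc consistency are the following list
assignments. Let $S_0$ be constantly $\TP$, and let $t\in S_{n+1}(d)$ iff
\begin{itemize}
\item $t\in G_n(d)$, and $t$ contains all concept names from $\Sigma$ true at
  $d$;
\item for all $r\in\Sigma$ and $(d,e)\in r^\Imc$, some $t'\in S_n(e)$ satisfies
  $t\leadsto_r t'$;
\item for all $r\in\Sigma$ and $(e,d)\in r^\Imc$, some $t'\in S_n(e)$ satisfies
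  $t'\leadsto_r t$.
\end{itemize}
The pairs $(G_n,S_n)$ are the decreasing finite stages of a monotone operator.
Its greatest fixpoint has the form $(G,S)$. Let $\alpha_n$ be the first-order
sentence `$S_n(x)\neq\emptyset$ for all $x$'. Call $\Imc$ \emph{arc consistent}
if $S(d)\neq\emptyset$ for all $d$. Every arc consistent interpretation
satisfies all $\alpha_n$.

\begin{lemma}
\label{lem:arc}
  \mbox{}
  \begin{enumerate}
  \item Every interpretation with a $G$-typing is arc consistent. So is every
    $\omega$-saturated model of all $\alpha_n$.
  \item Each $\alpha_n$ is equivalent to a computable finite subset of
    $\Rul(\Tmc)$.
  \item One can compute \ALCu-TBoxes $\Umc_n$ and $\Umc_\infty$ such that the
    $\Sigma$-reducts of their models are exactly the models of $\alpha_n$ and
    the arc consistent interpretations, respectively.
  \end{enumerate}
\end{lemma}

\begin{proof}
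  1. Given a $G$-typing $c$, the pair of $G$ and $d\mapsto\{c(d)\}$ is
  contained in its image under the operator, so $c(d)\in S(d)$. In a saturated
  interpretation, the same holds for the pair $(\bigcap_nG_n,\bigcap_nS_n)$, by
  Lemma~\ref{lem:typing} and the finiteness of $\TP$. If all $\alpha_n$ hold,
  the sets $\bigcap_nS_n(d)$ are non-empty.

  2. Models of $\Tmc$ have $G$-typings, so $\Tmc\models\alpha_n$. The sentence
  $\alpha_n$ is built from UCQs and negated atoms using $\wedge$, $\vee$, and
  $\forall$. Moving the universal quantifiers to the front and forming a
  conjunctive normal form yields finitely many rules.

  3. For $\Umc_n$, use fresh concept names $G_{j,t}$ and $S_{j,t}$ for $j\leq
  n$ and $t\in\TP$. Add inclusions stating that each name with $j>0$ implies
  its defining conditions in terms of the names of stage $j-1$. Condition~(G2)
  uses $\exists u$ for $r\notin\Sigma$. The condition on predecessors is
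  written as $\exists r.S_{j,t}\sqsubseteq\bigsqcup_{t'\leadsto_r
  t}S_{j-1,t'}$. Finally, add $\top\sqsubseteq\bigsqcup_tS_{n,t}$. For
  $\Umc_\infty$, use the same inclusions without the stage indices.
\end{proof}

\begin{lemma}
\label{lem:treelike}
  If $\Rul(\Tmc)$ is equivalent to a finite set of sentences, then
  $\alpha_m\models\Rul(\Tmc)$ for some $m$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:typing} and compactness, there is a $k$ such that the set
  $\Gamma$ of rules $\rho_{\Amc,k}$ with $|\Delta^\Amc|\leq k$ entails
  $\Rul(\Tmc)$. We show that $\alpha_{2k}$ entails all $\rho_{\Amc,n}$. Suppose
  that a $\Sigma$-interpretation $\Imc$ satisfies $\alpha_{2k}$, but that
  $\Amc$ has no $(G_n^\Imc\circ h)$-typing for some homomorphism
  $h:\Amc\to\Imc$.

  Treat lists as additional concept names. Then typings are homomorphisms to a
  finite interpretation with domain $\TP$. By Lemma~\ref{lem:sparse}, there are
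  an ABox $\Amc'$ of girth greater than $k$ and a homomorphism
  $h':\Amc'\to\Imc$ such that $\Amc'$ has no $(G_n^\Imc\circ h')$-typing.

  Extend $\Amc'$ to $\Imc'$ as follows. At each element $a$, attach the forward
  unravelling of $\Imc$ from $h'(a)$, identifying its root with $a$. Also add,
  as separate components, the forward unravellings from all elements of $\Imc$.
  Let $p:\Imc'\to\Imc$ be the natural extension of $h'$, and interpret concept
  names in $\Imc'$ as preimages under $p$. Then $p$ is a surjective
  homomorphism, and every $r$-successor of $p(d)$ is the image of an
  $r$-successor of $d$. By induction on $j$, we get
  $G_j^{\Imc'}=G_j^\Imc\circ p$. In particular, $\Imc'$ violates
  $\rho_{\Amc',n}$.

  On the other hand, $\Imc'$ has girth greater than $k$, so any set of at most
  $k$ elements induces a forest. In each tree of this forest, choose a root $d$
  and give it a type from $S^\Imc_{2k}(p(d))$, which is non-empty. Proceed
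  along the edges. By the definition of the stages, an element $e$ at distance
  $j<k$ from the root can be given a type from $S^\Imc_{2k-j}(p(e))$ that
  satisfies (T2) together with the type of its parent. These types satisfy (T1)
  and lie in $G_k^{\Imc'}(e)$. So every such forest has a
  $G_k^{\Imc'}$-typing, and $\Imc'\models\Gamma$. This contradicts
  $\Gamma\models\rho_{\Amc',n}$.
\end{proof}

We use the following theorem of Blumensath, Otto, and Weyer \cite{BOW14}. Fix a
class of structures of bounded tree-width that is definable in monadic
second-order logic (MSO). Given an MSO-formula $\psi(Y,x)$ that is positive in
the set variable $Y$, it is decidable whether $\psi$ is \emph{bounded} on the
class, that is, whether there is a finite $m$ such that the least fixpoint
iteration of $\psi$ is stationary from stage $m$ on, in all structures of the
class. The decision procedure is uniform in the signature and the class. It
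applies also to simultaneous inductions with $k$ set variables on forests. To
see this, give each element $k$ marked leaves and store the $i$-th set on the
$i$-th leaves. The resulting structures form an MSO-definable class of
tree-width one.

\begin{proof}[Proof of Theorem~\ref{thm:rules}]
  We claim that an interpolant of the required form exists iff
  \begin{itemize}
  \item[(I)] $\Umc_\infty\models\Rul(\Tmc)$, and
  \item[(II)] there is an $m$ such that every forest that satisfies $\alpha_m$
    is arc consistent.
  \end{itemize}
  Suppose that an interpolant exists. By Lemma~\ref{lem:treelike},
  $\alpha_m\models\Rul(\Tmc)$ for some $m$. This gives~(I), since
  $\Umc_\infty\models\alpha_m$. By Theorem~\ref{thm:retract} applied to
  $\Umc_m$ and by Lemma~\ref{lem:typing}, every model of $\alpha_m$ has a
  $G$-typing. It is therefore arc consistent, which gives~(II).

  Conversely, assume (I) and (II), and let $\Imc\models\alpha_m$. Take the
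  disjoint union of the unravellings of $\Imc$ from all its elements, following
  edges in both directions. This is a forest, and its projection to $\Imc$
  preserves all lists $G_n$ and $S_n$ exactly. By~(II), the forest is arc
  consistent. So it satisfies all $\alpha_n$, and hence so does $\Imc$. An
  $\omega$-saturated elementary extension of $\Imc$ is arc consistent by
  Lemma~\ref{lem:arc}, and satisfies $\Rul(\Tmc)$ by~(I). Thus
  $\alpha_m\models\Rul(\Tmc)$, and the rules equivalent to $\alpha_m$ form an
  interpolant. This proves the claim.

  Condition~(I) is decidable by Theorem~\ref{thm:retract}. For~(II), consider
  the sets $\{d\mid t\notin G_n(d)\}$ and $\{d\mid t\notin S_n(d)\}$, for
  $t\in\TP$. They form the $n$-th stage of a simultaneous least fixpoint
  induction given by positive first-order formulas $\varphi_i(\bar Y,x)$. Let
  $\eta(\bar Y)$ be the positive formula saying that some element has lost all
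  types from its $S$-list. Then $\eta$ holds at stage $n$ iff $\alpha_n$ fails.
  Let $\chi$ be the MSO-sentence saying that $\eta$ holds at the least
  fixpoint, that is, that the interpretation is not arc consistent. Put
  \[
    \psi_i=\varphi_i\vee\eta(\bar Y)\vee\neg\chi .
  \]
  We show that (II) holds iff the system $(\psi_i)$ is bounded on forests.

  Assume (II) for $m$. If $\chi$ is false in a forest, all sets are full at
  stage~1. If $\chi$ is true, then $\alpha_m$ fails, so $\eta$ holds at stage
  $m$ and all sets are full at stage $m+1$. Conversely, let the system be
  stationary from stage $m$ on, and suppose that a forest satisfies both
  $\alpha_m$ and $\chi$. Then $\eta$ is false up to stage $m$, so the
  iterations of $(\psi_i)$ and $(\varphi_i)$ agree up to stage $m+1$. Hence
  stage $m$ is the least fixpoint of $(\varphi_i)$. As $\eta$ is false there,
  this contradicts $\chi$.

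  So (II) is decidable. If (I) and (II) hold, use Theorem~\ref{thm:retract} to
  search for an $m$ with $\Umc_m\models\Rul(\Tmc)$, and output the rules
  equivalent to $\alpha_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
  Let $\mathfrak{M}$ be the class of $\Sigma$-interpretations in which every
  element is $\Sigma$-bisimilar to an element of a model of $\Tmc$. In
  \cite[Section~4]{LW11}, an alternating automaton with trivial acceptance
  condition is constructed that accepts exactly the pointed
  $\Sigma$-interpretations that are $\Sigma$-bisimilar to a pointed model of
  $\Tmc$. Reading its transitions as a system of greatest fixpoint equations
  gives a $\mu\ALC$-TBox $\Tmc^\mu$ over $\Sigma$ that defines $\mathfrak{M}$.
  Reading its states as fresh concept names, its transitions as inclusions, and
  making the initial state true everywhere gives an \ALC-TBox $\Umc$ whose
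  models have exactly the members of $\mathfrak{M}$ as their $\Sigma$-reducts.

  We have $\Tmc\models\Tmc^\mu$. Since $\mu\ALC$-concepts are invariant under
  bisimulation, every $\mu\ALC$-TBox over $\Sigma$ that follows from $\Tmc$
  follows from $\Tmc^\mu$. So an interpolant in $\mu\ALC$ exists iff $\Tmc^\mu$
  is one, that is, iff $\Umc\models\Rul(\Tmc)$. This is decidable by
  Theorem~\ref{thm:retract}.
\end{proof}

\end{document}
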